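\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Explicit Scale Filters: Exact Stationary Risk\\ and the Range of Local Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
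We determine the stationary tracking risk of explicit score-driven scale filters whose update grows polynomially. At a fixed sampling interval we give necessary and sufficient conditions for an invariant law and for each of its moments. This removes the side conditions from the moment boundary of Livieri and Palmari (2026). Under regular variation we find the exact tail of the invariant law, uniformly in the persistence, and the rate at which moments diverge near unit persistence. For small gain and persistence near one, every stationary absolute moment is asymptotic to its Ornstein--Uhlenbeck value plus one explicit excursion integral. This needs no regular variation, and it gives an exact criterion for local precision to describe long-run risk. For the Gaussian log-variance filter with Student-$t_\nu$ innovations, sampling interval $h$ and a mean-reverting target, local precision gives the stationary mean squared error if and only if $\nu>5$. For $4<\nu<5$ the best gain has order $h^{(8-\nu)/6}$ rather than $h^{1/2}$, and the least attainable mean squared error has order $h^{(\nu-2)/6}$.
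\end{abstract}

\section{Introduction}\label{sec:intro}

A score-driven filter revises a time-varying parameter in the direction that would have improved the fit to the latest observation \citep{creal2013,harvey2013}. Such filters are usually rated locally. As the sampling interval $h$ shrinks, the rescaled error on a short window approaches an Ornstein--Uhlenbeck process, and the gain is chosen to minimise its variance \citep{nelson1994,beutner2026}. \citet{lp2026}, LP below, call this variance \emph{local precision} and compare it with the stationary risk of the filter.

Their main result (LP, Theorem~3.1) is a moment boundary for scale filters whose update grows like $|z|^\kappa$. Let the innovations have moment index $\nu$ and put $p=\nu/\kappa$. The stationary error then has finite moments exactly of orders $r<p$ when the persistence $\varphi$ lies in $[0,1)$, and of orders $r<p-1$ when $\varphi=1$. The theorem assumes densities, an infinite $\nu$th moment, sufficiently light target shocks, and $p>1$ when $\varphi=1$. For bounded updates LP also show that stationary risk converges to its local value (LP, Proposition~5.2). For unbounded updates their theorem says when the risk is finite, but not how large it is. This paper computes it.

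\paragraph{When stationary risk is finite}
Theorem~\ref{thm:criteria} drops the side conditions just listed. Everything is decided by the variable
\[
J=|\varepsilon|^\kappa+e^{\kappa s\eta/2}+s|\eta|,
\]
where $\varepsilon$ is the innovation and $s\eta$ the target shock. The $r$th stationary moment is finite if and only if $\E J^r<\infty$ for $0\le\varphi<1$, and if and only if $\E J^{r+1}<\infty$ for $\varphi=1$. At unit persistence an invariant law exists if and only if $\E J<\infty$. Negative persistence, however slight, leaves no invariant law under the usual unbounded innovations.

\paragraph{How large it is}
Theorem~\ref{thm:tail} gives the exact tail of the invariant law, uniformly in $\varphi\in[0,1]$. Our principal result, Theorem~\ref{thm:mesh}, treats a small gain $a$ and persistence near one. For the stationary error $X$, the driver $g$ and every $r>0$,
\begin{equation}\label{eq:headline}
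\E|X|^r\ \sim\ m_rV^{r/2}+\int_1^\infty\frac{y^r\,\Pb\{a\,g(\varepsilon)-s\eta>y\}}{(1-\varphi)y+a|g(0)|}\,\ud y .
\end{equation}
Here $V$ is the local variance and $m_r$ is the $r$th absolute moment of a standard normal variable. The integral is the cost of excursions caused by single large shocks. Its numerator contains the rate of jumps across level $y$, and its denominator is the speed at which the filter descends through that level.

\paragraph{When local precision describes it}
Local precision is correct exactly when the integral in \eqref{eq:headline} is negligible. Under the standard in-fill scaling, with $a$ and $s$ of order $\sqrt h$ and $1-\varphi$ of order $h$, this becomes a tail condition (Corollary~\ref{cor:criterion}). For squared error and the Gaussian log-variance filter it is satisfied by Student-$t_\nu$ innovations exactly when $\nu>5$. This threshold lies strictly between the thresholds $4$ and $6$ of LP. For $4<\nu<5$ the local variance and the stationary risk are both finite, but they have different orders in $h$, and so do the gains that minimise them (Proposition~\ref{prop:gain}).

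\paragraph{Relation to existing work}
The model, the question and the use of a mixed polynomial and exponential Lyapunov function come from LP. Their Remark~3.4 also observes that the error inherits the tail of $e^{\kappa s\eta/2}$; Theorem~\ref{thm:criteria} makes this an equivalence. \citet{sorokin2011} studied a related error chain for EGARCH.

The heavy-tail mechanisms are classical. Reflected random walks lose one moment \citep{kiefer1956} and have integrated-tail asymptotics \citep{veraverbeke1977}, which \citet{borovkov1996,borovkov2002} extend to state-dependent chains. Contracting linear recursions inherit the tail of their input \citep{grey1994}. The quotient of a jump tail by a release rate appears in storage theory \citep{asmussen1998}; see \citet{kohatsu2003} for moments. For a fixed $\varphi$, the form of Theorem~\ref{thm:tail} is what these results suggest. Its additional content is the uniformity in $\varphi$ for a chain whose jumps grow exponentially with the negative error. \citet{olvera2011} combine a diffusion term and a large-jump term for the M/G/1 queue, in the same spirit as \eqref{eq:headline}.

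Our proofs integrate test functions against the invariant law, as in the generator approach to steady-state approximation \citep{gurvich2014}. In constant-step stochastic approximation, \citet{chen2022} obtain stationary Gaussian limits, and \citet{liwu2026a} prove that second moments converge under finite-variance noise when the drift is Lipschitz and linearly confining. The restoring force here saturates, and that conclusion can fail. \citet{liwu2026b} separate Gaussian limits from stationary moments by another mechanism, the temporal dependence of a regression design. Table~\ref{tab:map} lists what is added here.

\begin{table}[ht]
\centering\footnotesize
\caption{Comparison with \citet{lp2026}.}\label{tab:map}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.25\linewidth}>{\raggedright\arraybackslash}p{0.29\linewidth}>{\raggedright\arraybackslash}p{0.37\linewidth}}
\toprule
Question & LP & This paper\\
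\midrule
Which moments are finite? & Boundary under side conditions & Necessary and sufficient conditions (Theorem~\ref{thm:criteria})\\
What is the tail? & Lower bounds; divergence as $\varphi\uparrow1$ & Exact uniform tail and divergence rate (Theorem~\ref{thm:tail}, Corollary~\ref{cor:rate})\\
Is local precision correct? & Yes for bounded updates; no if the risk is infinite & Exact risk and criterion for unbounded updates (Theorem~\ref{thm:mesh}, Corollary~\ref{cor:criterion})\\
Which gain is best? & The local optimum, for bounded updates & Gaussian log filter: the local optimum only if $\nu>5$ (Proposition~\ref{prop:gain})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Roadmap}
Section~\ref{sec:model} sets up the error recursion. Section~\ref{sec:fixed} treats a fixed sampling interval and Section~\ref{sec:mesh} the small-mesh limit. Section~\ref{sec:gain} solves the gain problem for the leading example, and Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app:proofs}.

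\section{Explicit scale filters}\label{sec:model}

We observe $Y_{n+1}=e^{\tilde\lambda_n/2}\varepsilon_{n+1}$. The latent log variance $\tilde\lambda_n$ and the filter $\lambda_n$ follow
\[
\tilde\lambda_{n+1}=\omega+\varphi\tilde\lambda_n+s\eta_{n+1},\qquad
\lambda_{n+1}=\omega+\varphi\lambda_n+a\,g\bigl(Y_{n+1}e^{-\lambda_n/2}\bigr),
\]
with $a>0$ and $s\ge0$. As in LP, the two equations share $\omega$ and $\varphi$. The error $X_n=\lambda_n-\tilde\lambda_n$ is then the Markov chain
\begin{equation}\label{eq:chain}
X_{n+1}=\varphi X_n+U_{n+1},\qquad U_{n+1}=a\,g\bigl(e^{-X_n/2}\varepsilon_{n+1}\bigr)-s\eta_{n+1}.
\end{equation}
The following assumption is in force throughout.

\begin{assumption}[Driver and innovations]\label{ass:basic}
The driver $g$ is continuous, $\mu:=-g(0)>0$, and for some $\kappa>0$,
\[
0<\liminf_{|z|\to\infty}\frac{g(z)}{|z|^\kappa}\le\limsup_{|z|\to\infty}\frac{g(z)}{|z|^\kappa}<\infty .
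\]
The pairs $(\varepsilon_n,\eta_n)$ are independent copies of $(\varepsilon,\eta)$ and are independent of $X_0$. Also $\Pb(\varepsilon=0)=0$, $\E|\eta|<\infty$ and $\E\eta=0$.
\end{assumption}

\paragraph{Notation and terminology}
We write $\delta=1-\varphi$, $x^\pm=\max\{\pm x,0\}$ and $\pi(f)=\int f\,\ud\pi$. The transition kernel of \eqref{eq:chain} is $\cP$. No density is assumed, so the results are stated for every invariant probability $\pi$. There is at most one if, for example, $s>0$ and $\eta$ is independent of $\varepsilon$ with a positive density, since the transition density is then positive.

The \emph{Gaussian--Student model} has $g(z)=z^2-1$, variance-standardised Student-$t_\nu$ innovations with $\nu>2$, $s>0$, and an independent standard normal $\eta$. In this model $\kappa=2$, $\mu=1$ and $\Pb(\varepsilon^2>u)\sim c_\nu u^{-\nu/2}$. We use the constants
\[
c_\nu=\frac{2(\nu-2)^{\nu/2}}{\nu\,\mathrm B(1/2,\nu/2)},\qquad
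A_\nu=c_\nu\,\Gamma(3-\nu/2)\,\Gamma(\nu/2-2)\quad(4<\nu<6).
\]
In particular $c_6=20$ and $A_5=48\sqrt3/5$.

\section{Stationary moments, tails and persistence}\label{sec:fixed}

In this section $a$ and $s$ are fixed. Recall that $J=|\varepsilon|^\kappa+e^{\kappa s\eta/2}+s|\eta|$.

\begin{theorem}[Exact existence and moment criteria]\label{thm:criteria}
Let $\varepsilon$ and $\eta$ be independent.
\begin{enumerate}[label=(\roman*)]
\item \emph{Existence.} If $\varphi=0$, an invariant probability exists. If $0<\varphi<1$, one exists if and only if $\E\log^+|\varepsilon|<\infty$. If $\varphi=1$, one exists if and only if $\E J<\infty$.
\item \emph{Moments.} For every invariant probability $\pi$ and every $r>0$,
\[
\pi(|x|^r)<\infty\quad\Longleftrightarrow\quad
\begin{cases}\E J^r<\infty&(0\le\varphi<1),\\ \E J^{r+1}<\infty&(\varphi=1).\end{cases}
\]
\item \emph{Other persistences.} If $\varphi\notin[0,1]$, $\varepsilon$ is unbounded and $\E\log^+|\varepsilon|<\infty$, there is no invariant probability.
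\end{enumerate}
\end{theorem}

\begin{remark}[Cases outside the earlier boundary]
Under the hypotheses of LP, Theorem~3.1(i), $\E J^q<\infty$ exactly when $q<p$, which recovers their boundary. Now take $g(z)=z^2-1$, Student-$t_\nu$ innovations and $s>0$. If $\eta$ has the Laplace density $e^{-|u|}/2$, the index $\nu/2$ is replaced by $\min\{\nu/2,1/s\}$, and for $s\ge1$ there is no invariant law at unit persistence. If $\eta$ has a Student distribution with finite mean, no moment of positive order is finite for $0\le\varphi<1$, and there is no invariant law for $\varphi=1$.
\end{remark}

The next result replaces the moment boundary by the tail itself. Put $\bar F(u)=\Pb\{a\,g(\varepsilon)>u\}$.

\begin{theorem}[Exact tail, uniformly in persistence]\label{thm:tail}
Suppose that $g(z)/|z|^\kappa$ converges as $|z|\to\infty$, that $\Pb(|\varepsilon|>z)$ is regularly varying with index $-\nu$, where $p=\nu/\kappa>1$, and that $\E e^{\theta s|\eta|}<\infty$ for some $\theta>\nu/2$. Then $M_\pi=\pi(e^{-\nu x/2})$ is bounded away from zero and infinity, and as $y\to\infty$,
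\begin{equation}\label{eq:tail}
\pi((y,\infty))\ \sim\ M_\pi\,\frac{p(1-\varphi)}{1-\varphi^p}\int_y^\infty\frac{\bar F(u)}{(1-\varphi)u+a\mu}\,\ud u .
\end{equation}
Both statements hold uniformly over $0\le\varphi\le1$ and over the invariant probabilities $\pi$. The fraction before the integral is read as one at $\varphi=1$.
\end{theorem}

\begin{corollary}[Rate of divergence near unit persistence]\label{cor:rate}
In the setting of Theorem~\ref{thm:tail}, let $r<p$ and $\int_1^\infty u^r\bar F(u)\,\ud u=\infty$. For invariant probabilities $\pi_\varphi$, as $\varphi\uparrow1$,
\[
\pi_\varphi(|x|^r)\sim M_{\pi_\varphi}\int_1^\infty\frac{u^r\bar F(u)}{\delta u+a\mu}\,\ud u .
\]
If $\pi_1$ is unique, then $M_{\pi_\varphi}\to M_{\pi_1}$. In the Gaussian--Student model,
\[
\pi_\varphi(x^2)\sim M_{\pi_1}A_\nu\,a^2\delta^{\nu/2-3}\quad(4<\nu<6),\qquad
\pi_\varphi(x^2)\sim20\,M_{\pi_1}a^2\log(1/\delta)\quad(\nu=6).
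\]
\end{corollary}

\paragraph{Proof mechanism}
In a stationary chain, the increments of any function have positive and negative parts with equal means. At unit persistence we apply this to $(x^+)^{r+1}$. Its downward increments are integrable when the $r$th moment is finite, so its upward increments are too, and these contain $J^{r+1}$. For the tail we use a function that counts the steps spent above $y$ by the deterministic descent $x\mapsto\varphi x-a\mu$. Its derivatives are bounded uniformly in $\varphi$.

\section{Stationary risk at small mesh}\label{sec:mesh}

Put $W=g(\varepsilon)$ and $\bar g(x)=\E g(e^{-x/2}\varepsilon)$. The innovation and the target shock may be dependent, so leverage is allowed.

\begin{assumption}[Local benchmark]\label{ass:local}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $g$ is continuously differentiable off zero, and $|zg'(z)|\le C(1+|z|^\kappa)$.
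\item $(W,\eta)$ has mean zero and a finite, nonsingular covariance matrix.
\item $x\bar g(x)<0$ for $x\ne0$, and $b=-\bar g'(0)>0$.
\item $\E e^{\theta\eta}<\infty$ for some $\theta>0$.
\end{enumerate}
\end{assumption}

Parts (a)--(c) give a unique restoring target and a well-defined local variance. Part (d) cannot be dropped: for independent shocks, Theorem~\ref{thm:criteria} shows that without it no stationary moment is finite. The Gaussian--Student model satisfies the assumption when $\nu>4$, with $b=1$ and $\Xi:=\E W^2=2(\nu-1)/(\nu-4)$.

Define the composite innovation, the local variance and the \emph{excursion cost} by
\[
\xi=aW-s\eta,\qquad V=\frac{\E\xi^2}{2(\delta+ab)},\qquad
\cC_r=\int_1^\infty\frac{y^r\,\Pb(\xi>y)}{\delta y+a\mu}\,\ud y .
\]

\begin{theorem}[Local risk plus excursion cost]\label{thm:mesh}
Let Assumption~\ref{ass:local} hold. Take any sequence of parameters with $a,s>0$ and $\delta\ge0$ such that $a\to0$, $\delta\to0$ and $V\to0$. Invariant probabilities eventually exist; let $X$ have any one of them as its law. Then $X/\sqrt V\Rightarrow N(0,1)$, and for every $r>0$,
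\[
\E|X|^r=(1+o(1))\bigl(m_rV^{r/2}+\cC_r\bigr).
\]
The two sides are eventually finite or infinite together.
\end{theorem}

No relation between the three rates is imposed. The in-fill scaling of \citet{nelson1990} and LP is the special case
\begin{equation}\label{eq:infill}
a=\rho\sqrt h,\qquad s=\sigma\sqrt h,\qquad\varphi=1-\beta h,\qquad \rho,\sigma>0,\quad\beta\ge0 .
\end{equation}
Put $\xi_\star=\rho W-\sigma\eta$. The local precision is $V^\star=\E\xi_\star^2/(2\rho b)$, and $V\sim\sqrt h\,V^\star$.

\begin{corollary}[Exact range of local precision]\label{cor:criterion}
Under Assumption~\ref{ass:local} and \eqref{eq:infill}, $h^{-r/4}\,\E|X|^r\to m_r(V^\star)^{r/2}$ as $h\downarrow0$ if and only if
\[
\begin{cases}
\E(\xi_\star^+)^{r+1}<\infty&(\beta=0),\\
\Pb(\xi_\star>t)=o(t^{-1-3r/4})\ \text{ as }t\to\infty&(\beta>0,\ r<4),\\
\E(\xi_\star^+)^{r}<\infty&(\beta>0,\ r\ge4).
\end{cases}
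\]
\end{corollary}

For a random-walk target, local precision is therefore correct whenever the risk is finite. For a mean-reverting target and squared error, the condition is $\Pb(\xi_\star>t)=o(t^{-5/2})$, although a second moment already makes the risk finite.

\paragraph{Proof mechanism}
One stationary balance identity is applied to three kinds of test function. Convex functions with bounded slope show that errors between $\sqrt V$ and one contribute only on the scale $\sqrt V$. Compactly supported functions identify the Gaussian limit. Finally, the function with derivative $y^r/(\delta y+a\mu)$ equates the risk at large errors with the cost of jumps starting near the target. That function is dominated by a function of moderate growth, which is why regular variation is not needed.

\section{Stationary risk and gain selection}\label{sec:gain}

Consider the Gaussian--Student model with $\nu>4$, $s=\sigma\sqrt h$ and $\varphi=1-\beta h$, where $\sigma,\beta>0$. Let $\mathcal R_h(a)$ be the stationary mean squared error at gain $a$. Call gains $a_h$ \emph{asymptotically optimal} if $\mathcal R_h(a_h)\sim\inf_{a>0}\mathcal R_h(a)$. For $\nu<6$ put $B=A_\nu\beta^{\nu/2-3}$.

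\begin{proposition}[Transition at five degrees of freedom]\label{prop:gain}
As $h\downarrow0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\nu>5$, then $\mathcal R_h(\rho\sqrt h)\sim\sqrt h\,\{\Xi\rho/2+\sigma^2/(2\rho)\}$. Asymptotically optimal gains satisfy $a_h\sim\sigma\sqrt{h/\Xi}$, and their risk is asymptotic to $\sigma\sqrt{\Xi h}$.
\item If $\nu=5$, then
\[
\mathcal R_h(\rho\sqrt h)\sim\sqrt h\,\Bigl(4\rho+\frac{\sigma^2}{2\rho}+\frac{48\sqrt3}{5\sqrt\beta}\,\rho^2\Bigr).
\]
For asymptotically optimal gains, $a_h/\sqrt h$ converges to the minimiser of the bracket.
\item If $4<\nu<5$, then $\mathcal R_h(\rho\sqrt h)\sim B\rho^2h^{\nu/2-2}$. Asymptotically optimal gains satisfy
\[
a_h\sim\Bigl(\frac{\sigma^2}{4B}\Bigr)^{1/3}h^{(8-\nu)/6},\qquad
\mathcal R_h(a_h)\sim\tfrac34\,(4B\sigma^4)^{1/3}\,h^{(\nu-2)/6}.
\]
\end{enumerate}
\end{proposition}

The infimum is over all positive gains. In case (iii), no gain attains the order $\sqrt h$ predicted by local theory. The locally optimal gain is worse than the best one by a factor of order $h^{-(5-\nu)/3}$.

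\section{Conclusion}\label{sec:conclusion}

For explicit scale filters with polynomially growing updates, one variable decides which stationary moments are finite, and one integral measures the risk that local theory misses. The Gaussian log-variance filter has three thresholds under Student-$t_\nu$ innovations. The local variance exists for $\nu>4$. It gives the stationary mean squared error for $\nu>5$ when the target mean-reverts, and for $\nu>6$ when the target is a random walk.

We have kept the matched intercept and persistence of LP, and we have not revisited bounded updates. The exact tail is proved only under regular variation with $p>1$, and the small-mesh formula only when the update has finite variance.

\appendix
\section{Proofs of the stationary results}\label{app:proofs}

\subsection{Preliminaries}

Constants $c,C>0$ may change from line to line. Write $G_x=g(e^{-x/2}\varepsilon)$ and $U_x=aG_x-s\eta$. Assumption~\ref{ass:basic} gives
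\begin{equation}\label{eq:growth}
c\,e^{-\kappa x/2}|\varepsilon|^\kappa-C\le G_x\le C\bigl(1+e^{-\kappa x/2}|\varepsilon|^\kappa\bigr).
\end{equation}
Almost surely, $G_x\to-\mu$ as $x\to\infty$, and $G_x/|x|\to\infty$ as $x\to-\infty$. Given an invariant $\pi$, we let $X=X_0$ have law $\pi$, independently of $(\varepsilon,\eta)$, and write $U=U_X$ and $X_1=\varphi X+U$.

\begin{lemma}\label{lem:stat}
Let $\pi$ be invariant.
\begin{enumerate}[label=(\alph*)]
\item For measurable $f$, the positive and negative parts of $f(X_1)-f(X)$ have the same expectation in $[0,\infty]$.
\item If $f,u,v\ge0$ are finite and $\cP f\le f-u+v$, then $\pi(u)\le\pi(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear for $f$ truncated to $[-N,N]$, and both parts increase with $N$. For (b), integrate $\cP(f\wedge N)-f\wedge N\le(v-u)\ind\{f\le N\}$ against $\pi$ and let $N\to\infty$.
\end{proof}

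The chain is weak Feller because $g$ is continuous. Such a chain has an invariant probability if the laws of $X_n$ are tight. It also has one if, for some finite $f\ge0$, the drift $\cP f-f$ is bounded above and is at most $-c$ off a compact set \citep[Theorems~12.0.1 and~12.3.4]{meyn2009}.

\subsection{Proof of Theorem~\ref{thm:criteria}}

In Steps 1--5, $0\le\varphi\le1$. There, independence of $\varepsilon$ and $\eta$ is used only once, to deduce $\E e^{ks\eta}<\infty$ in Step~4.

\emph{Step 1: negative errors.} Let $k>0$ and $\E e^{ks\eta}<\infty$. We have $e^{-kU_x}\le Ce^{ks\eta}$, and $e^{-kU_x}\to0$ as $x\to-\infty$. Also $e^{-k\varphi x}\le\max\{1,e^{-kx}\}$. Dominated convergence and Lemma~\ref{lem:stat}(b) give, uniformly in $\varphi$,
\begin{equation}\label{eq:neg}
\E e^{-k(\varphi x+U_x)}\le\tfrac12e^{-kx}+C,\qquad\pi(e^{-kx})\le2C .
\end{equation}

\emph{Step 2: sufficiency in (ii).} Suppose $\E J^q<\infty$ and put $k=q\kappa/2$. By \eqref{eq:growth} and \eqref{eq:neg}, $\E|U|^q<\infty$. If $\varphi<1$, a two-sided stationary version satisfies $X_0=\sum_{j\ge0}\varphi^jU_{-j}$, so $\E|X|^q<\infty$.

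Now let $q\ge1$. For $x\ge0$ we have $|U_x|\le CJ$ for a constant depending on $a$ and $s$ (note that $\Pb(\varepsilon=0)=0$ is not needed here if $J$ is replaced by $1+J$, which we do when convenient). Dominated convergence, with envelope $C(1+J)^q$, gives
\[
x^{1-q}\,\E\bigl[((x+U_x)^+)^q-x^q\bigr]\longrightarrow-qa\mu\qquad(x\to\infty).
\]
On any half-line $x\le L$, \eqref{eq:growth} gives $\E((\varphi x+U_x)^+)^q\le C(1+e^{-kx})$. Hence, for $q>1$ and uniformly in $\varphi$,
\[
\E((\varphi x+U_x)^+)^q\le(x^+)^q-c\,(x^+)^{q-1}+C(1+e^{-kx}).
\]
Lemma~\ref{lem:stat}(b) and \eqref{eq:neg} yield
\begin{equation}\label{eq:pos}
\pi(|x|^{q-1})\le C\qquad\text{uniformly in }\varphi\in[0,1]\text{ and }\pi .
\end{equation}
Taking $q=r+1$ settles $\varphi=1$.

\emph{Step 3: sufficiency in (i).} For $\varphi=1$ take $f(x)=x^++Ke^{-\kappa x/2}$. By Step~2 with $q=1$, $\cP f-f\to-a\mu$ as $x\to\infty$. By Steps~1 and~2, $\cP f-f\to-\infty$ as $x\to-\infty$ when $K$ is large.

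For $0<\varphi<1$ take $f(x)=\log(1+x^+)+\kappa x^-$. As $x\to\infty$, $\E(\varphi x+U_x)^-\to0$. The increment of the logarithmic term tends to $\log\varphi$ and is at most $\log(1+|U_x|)$, which has an integrable envelope. So $\limsup(\cP f-f)\le\log\varphi<0$. As $x\to-\infty$, the expected logarithmic term is at most $C+\kappa|x|/2$, while $\E(\varphi x+U_x)^-=o(|x|)$. So $\cP f-f\to-\infty$. In both cases the drift is bounded above on compact sets.

For $\varphi=0$ we have $X_n\ge-C-s\eta_n$ for $n\ge1$. Therefore
\[
X_{n+1}\le C\bigl(1+e^{\kappa s\eta_n/2}|\varepsilon_{n+1}|^\kappa\bigr)+s|\eta_{n+1}|,
\]
and the laws of $X_n$ are tight.

\emph{Step 4: a converse.} We claim that, for $q>0$,
\begin{equation}\label{eq:converse}
\E[(X_1^+)^q;X\le L]<\infty\ \text{ for all }L\quad\Longrightarrow\quad\E J^q<\infty .
\end{equation}
Put $k=q\kappa/2$. Choose $L$ so that both $\{|X|\le L\}$ and $\{|\varepsilon|\ge1/L,\ |\eta|\le L\}$ have positive probability. On the intersection of the second event with $\{X\le L\}$, \eqref{eq:growth} gives $X_1\ge c\,e^{-\kappa X/2}-C$. Hence $\pi(e^{-kx})<\infty$. By invariance and independence,
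\[
\infty>\E e^{-kX_1}=\E e^{-k(\varphi X+aG_X)}\;\E e^{ks\eta},
\]
so $\E e^{ks\eta}<\infty$. On $\{|X|\le L\}$,
\begin{equation}\label{eq:onestep}
c\,|\varepsilon|^\kappa+s\eta^-\le X_1^++s\eta^++C .
\end{equation}
Thus $|\varepsilon|^\kappa$ and $s\eta^-$ have finite $q$th moments, which proves \eqref{eq:converse}.

\emph{Step 5: necessity.} For $\varphi<1$, \eqref{eq:converse} with $q=r$ gives necessity in (ii). For $\varphi=1$, let $r\ge0$, $\pi(|x|^r)<\infty$ and $f(x)=(x^+)^{r+1}$. By convexity,
\[
f(X_1)-f(X)\ge-(r+1)|X|^rU^-\ge-C|X|^r(1+s|\eta|).
\]
The right side is integrable, so $f(X_1)-f(X)$ is integrable by Lemma~\ref{lem:stat}(a). Restricting to $\{X\le L\}$ and using \eqref{eq:converse} gives $\E J^{r+1}<\infty$. The case $r=0$ is necessity in (i).

For $0<\varphi<1$ take $f(x)=\log(1+x^+)$. Then $f(X_1)-f(X)\ge\log\varphi-\log(1+U^-)$, so the increment is again integrable. Now \eqref{eq:onestep} gives $\E\log^+|\varepsilon|<\infty$.

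\emph{Step 6: part (iii).} Let $\varphi<0$. Put $f(x)=\min\{1,x^{-1/2}\}$ for $x\ge0$ and $f(x)=\min\{1,c_0|x|^{-1/2}\}$ for $x<0$, where $0<c_0<(|\varphi|/2)^{1/2}$. As $x\to\infty$, the inequalities $|\varepsilon|\le e^{x/2}$ and $s|\eta|\le|\varphi|x/4$ hold outside an event of probability $O(1/x)$. They imply $\varphi x+U_x\le-|\varphi|x/2$, so $\cP f(x)<f(x)$ for large $x$. As $x\to-\infty$, we have $\varphi x+U_x\ge|\varphi x|/2$ outside an event of probability $O(1/|x|)$, and $(\varphi x+U_x)/|x|\to\infty$ almost surely. Hence $\cP f(x)=o(|x|^{-1/2})$.

For $\varphi>1$, set instead $f=1$ on $x<0$. Then $\cP f(x)<f(x)$ for large positive $x$, since $\varphi x+U_x\ge(1+\varphi)x/2$ outside an event of probability $O(1/x)$.

In both cases, $\cP f<f$ on $\{f\le\tau\}$ for small $\tau>0$. So $\cP(f\wedge\tau)\le f\wedge\tau$ everywhere, with strict inequality on that set. An invariant $\pi$ must give the set mass zero, and then $X$ is bounded above. But $X_1$ is unbounded above because $\varepsilon$ is unbounded. This is a contradiction. \qed

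\subsection{Proofs of Theorem~\ref{thm:tail} and Corollary~\ref{cor:rate}}

The function $\bar F$ is regularly varying with index $-p$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \citep[Theorems~1.5.2, 1.5.6 and~1.5.11]{bingham1987}. All estimates are uniform in $\varphi$ and $\pi$. Put $Q(y)=\pi((y,\infty))$, $Tx=\varphi x-a\mu$ and $d(u)=\delta u+a\mu$. For $y>0$ define $y_0=y$ and $y_{j+1}=(y_j+a\mu)/\varphi$, read as $\infty$ if $\varphi=0$. Then $T^jx>y$ exactly when $x>y_j$. Let
\[
H(y)=\sum_{j\ge0}\bar F(y_j),
\]
which is finite because $y_j\ge y+ja\mu$ and $p>1$. For fixed $\lambda\ge1$ we have $(\lambda y)_j\le\lambda y_j$, and therefore
\begin{equation}\label{eq:H}
H(y)\ge H(\lambda y)\ge(\lambda^{-p}-o(1))H(y).
\end{equation}

\emph{Step 1: one large jump.} The invariant laws are tight by \eqref{eq:pos} with $1<q<p$, and $\pi(e^{-\theta x})\le C$ by \eqref{eq:neg}. This gives the bounds on $M_\pi$. As $u\to\infty$, $\Pb(aG_x>u)/\bar F(u)\to e^{-\nu x/2}$ locally uniformly in $x$. By Potter's bounds the ratio is at most $C(1+e^{-\theta'x})$, with $\nu/2<\theta'<\theta$. We may therefore integrate over $\pi$, as in the lemma of \citet{breiman1965}. Fix $0<\tau\le1/5$. Since $\Pb(s|\eta|>\tau u)=o(\bar F(u))$, for large $y$ and all $u\ge y$ we obtain
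\begin{equation}\label{eq:jump}
\bigl|\Pb(X_1>u,\ X\le\tau y)-M_\pi\bar F(u)\bigr|\le C\tau M_\pi\bar F(u).
\end{equation}
Here the upper bound uses the event $\{aG_X>(1-2\tau)u\}$, and the lower bound uses $\{aG_X>(1+2\tau)u,\ |X|\le\tau y\}$.

\emph{Step 2: balance.} Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,1]$ and one on $[1+\tau,\infty)$. Put $\Psi(x)=\sum_{j\ge0}\chi(T^jx/y)$. At most $1+\tau y/(a\mu)$ points of an orbit of $T$ lie in $[y,(1+\tau)y]$. Hence $|\Psi'|\le C_\tau$ and $|\Psi''|\le C_\tau/y$ for $y\ge1$. Moreover $\Psi(x)-\Psi(Tx)=\chi(x/y)$. Write $X_1=TX+\zeta_X$ with $\zeta_x=U_x+a\mu$; this variable is integrable. Lemma~\ref{lem:stat}(a) gives
\[
\E\chi(X/y)=\E\bigl[\Psi(TX+\zeta_X)-\Psi(TX)\bigr].
\]
Given $X=x>\tau y$, the conditional expectation on the right has modulus at most
\[
C_\tau\bigl(|\E\zeta_x|+\E\min\{|\zeta_x|,\zeta_x^2/y\}\bigr)=o(1),
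\]
because $|\zeta_x|\le C(1+|\varepsilon|^\kappa+s|\eta|)$ and $\E\zeta_x\to0$. On $\{X\le\tau y\}$ we have $\Psi(TX)=0$, and $\Psi(X_1)$ lies between the numbers of indices $j$ with $X_1>((1+\tau)y)_j$ and with $X_1>y_j$. By \eqref{eq:jump},
\begin{equation}\label{eq:sandwich}
\begin{aligned}
Q((1+\tau)y)&\le(1+C\tau)M_\pi H(y)+o(1)Q(\tau y),\\
Q(y)&\ge(1-C\tau)M_\pi H((1+\tau)y)-o(1)Q(\tau y).
\end{aligned}
\end{equation}

\emph{Step 3: removing the error term.} Take $\tau=1/5$. By \eqref{eq:H} and \eqref{eq:sandwich}, $(Q/H)(y)\le C+\frac12(Q/H)(y/6)$ for large $y$. Since $Q/H\le1/\bar F$ is bounded on bounded sets, iteration shows that $Q\le CH$. For every fixed $\tau$, the error terms in \eqref{eq:sandwich} are then $o(H(y))$. Letting $\tau\downarrow0$ gives $Q(y)\sim M_\pi H(y)$.

\emph{Step 4: integral form.} It suffices to consider sequences with $y\to\infty$ and $\varphi\to\varphi_0$. If $\varphi_0<1$, Potter's bounds give $H(y)\sim\bar F(y)/(1-\varphi_0^p)$, and Karamata's theorem gives $\int_y^\infty\bar F/d\sim\bar F(y)/\{p(1-\varphi_0)\}$. If $\varphi_0=1$, then $y_{j+1}/y_j\to1$ uniformly in $j$, and $y_{j+1}-y_j=d(y_{j+1})=d(y_j)/\varphi$. Hence $\int_{y_j}^{y_{j+1}}\bar F/d\sim\bar F(y_j)$ uniformly in $j$. Both cases give \eqref{eq:tail}. \qed

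\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Integrate \eqref{eq:tail} against $ry^{r-1}$ over $y\ge L$, with $L$ large. The integral on the right becomes $\int_L^\infty(u^r-L^r)\bar F(u)/d(u)\,\ud u$. The term in $L^r$, the errors in $[0,L]$ and the negative errors contribute bounded amounts, while the main term diverges by monotone convergence. This proves the first claim. By tightness and joint continuity of the kernel in $(\varphi,x)$, every weak limit of $\pi_\varphi$ is invariant at $\varphi=1$. The bound \eqref{eq:neg} with $k=\theta$ then gives convergence of $M_{\pi_\varphi}$. In the Gaussian--Student model $\bar F(u)\sim c_\nu(a/u)^p$. For $2<p<3$ and $\delta/a\to0$, the substitution $u=at/\delta$ gives
\begin{equation}\label{eq:beta}
c_\nu a^p\int_1^\infty\frac{u^{2-p}}{\delta u+a}\,\ud u
=c_\nu a^2\delta^{p-3}\int_{\delta/a}^\infty\frac{t^{2-p}}{1+t}\,\ud t\sim A_\nu a^2\delta^{p-3}.
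\end{equation}
For $p=3$ the left side equals $c_6a^2\log(1+a/\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mesh}}

Constants now do not depend on the position in the parameter sequence. Put
\[
\gamma=\delta+ab,\qquad \bar r=\max\{r,2\},\qquad\Lambda=1+|\varepsilon|^\kappa+|\eta|,\qquad S=a(1+|\varepsilon|^\kappa)+s|\eta|,
\]
and $\Omega=e^{\kappa X^-/2}$. Then $\gamma\to0$ and $a\le C\gamma$. Nonsingularity of the covariance matrix gives $a^2+s^2\asymp\gamma V$. From \eqref{eq:growth} and Assumption~\ref{ass:local}(a),
\begin{equation}\label{eq:S}
\begin{gathered}
|U|\le C\Omega S,\qquad |\xi|\le CS,\qquad |U_x-\xi|\le C|x|S\quad(|x|\le1),\\
S\le C\sqrt{\gamma V}\,\Lambda,\qquad S\le C(a+s\eta^++\xi^+).
\end{gathered}
\end{equation}
The mean field $\bar g$ is continuously differentiable, tends to $-\mu$ at $+\infty$, and satisfies $-\operatorname{sgn}(x)\bar g(x)\ge c\min\{|x|,1\}$.

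Since $s\to0$, any given exponential moment $\E e^{ks\eta}$, $k>0$, is eventually finite. Parts (i) and (ii) of Theorem~\ref{thm:criteria} then hold without independence, and invariant laws exist. Let $q=r$ if $\delta>0$ and $q=r+1$ if $\delta=0$. By \eqref{eq:S}, finiteness of each of $\cC_r$, $\E(\xi^+)^q$, $\E S^q$, $\E J^q$ and $\E|X|^r$ implies that of the others. We discard the parameters for which they are infinite, so that $\E\Lambda^{\bar r}<\infty$. Nothing is discarded when $r=1$, so the weak limit below holds along the whole sequence.

\emph{Step 1: negative errors.} We show that
\begin{equation}\label{eq:left}
\E e^{-X/\sqrt V}\le C .
\end{equation}
Put $t=V^{-1/2}$ and $f(x)=e^{-tx}$. Choose $L\ge1$ with $\E(G_x\wedge1)\ge1/2$ for $x<-L$. Let $\tilde G_x=G_x\wedge1$ for such $x$, and $\tilde G_x=G_x$ otherwise. The variable $z=t(a\tilde G_x-s\eta)$ satisfies $z\le tU_x$, $\E z^2\le C\gamma$ and $z^-\le C\sqrt\gamma\,(1+\eta^+)$. The inequality $e^{-z}\le1-z+z^2+(z^-)^2e^{z^-}$ and Assumption~\ref{ass:local}(d) give
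\[
\log\frac{\cP f(x)}{f(x)}\le t\delta x-ta\,\E\tilde G_x+C\gamma\le
\begin{cases}-c\gamma\min\{t|x|,t\}+C\gamma&(x\le0),\\ C\gamma(1+tx)&(x\ge0).\end{cases}
\]
For a large fixed $L'$, we get $\cP f\le(1-\gamma/2)f$ on $\{tx\le-L'\}$. On $\{tx>-L'\}$ we get $f\le C$ and $\cP f-f\le C\gamma$; for $x\ge0$ this uses $e^{-tx}(e^{C\gamma(1+tx)}-1)\le C\gamma$. Thus $\cP f\le(1-\gamma/2)f+C\gamma$, and Lemma~\ref{lem:stat}(b) proves \eqref{eq:left}. In particular, every moment of $\Omega$ is eventually bounded.

\emph{Step 2: the balance identity.} For $f\in C^1$ define
\[
R_f(z,u)=f(z+u)-f(z)-f'(z)u,\qquad\cD f(x)=f(x)-f(\varphi x)-a\bar g(x)f'(\varphi x).
\]
The increment $f(X_1)-f(X)$ equals $R_f(\varphi X,U)-\cD f(X)+f'(\varphi X)\{U-a\bar g(X)\}$. If these three terms are integrable, Lemma~\ref{lem:stat}(a) gives
\begin{equation}\label{eq:balance}
\E\,\cD f(X)=\E R_f(\varphi X,U).
\end{equation}
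This applies to Lipschitz $f$, because $\E|U|<\infty$ and $\delta\,\E|X|\le\E|U|$ when $\delta>0$.

\emph{Step 3: moderate positive errors.} Fix $L\ge1$ and put $\ell=L\sqrt V$ and $Y=\min\{X^+,1\}$. Eventually $\ell\le1/4$ and $\varphi\ge1/2$. Let $f$ vanish on $(-\infty,\ell]$ and have $f''(x)=x^{\bar r-2}\ind\{\ell<x<1\}$. It is convex and Lipschitz. We have $\cD f=0$ on $x\le0$, and for $x\ge0$,
\[
\cD f(x)\ge f'(\varphi x)\{\delta x-a\bar g(x)\}\ge c\gamma\min\{x,1\}^{\bar r}\,\ind\{x\ge4\ell\}.
\]
Points between $z$ and $z+u$ are at most $2\max\{z^+,|u|\}$. Taylor's formula therefore gives
\[
R_f(\varphi X,U)\le CU^2Y^{\bar r-2}\ind\{Y>\ell/2\}+C|U|^{\bar r}\ind\{|U|>\ell/2\}.
\]
On $\{X>0\}$, $\E[U^2\mid X]\le C\gamma V$. So the first term has mean at most $C\gamma L^{-2}\E Y^{\bar r}$. The family $(\Omega\Lambda)^{\bar r}$ is uniformly integrable and $\ell/\sqrt{\gamma V}\to\infty$. So the second term has mean $o((\gamma V)^{\bar r/2})=o(\gamma V^{\bar r/2})$. With $\tilde Y=Y/\sqrt V$, \eqref{eq:balance} yields
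\[
\E[\tilde Y^{\bar r};\tilde Y\ge4L]\le CL^{-2}\,\E\tilde Y^{\bar r}+o(1),
\]
where $C$ does not depend on $L$. One large value of $L$ shows that $\E\tilde Y^{\bar r}$ is bounded. Letting $L\to\infty$ then shows that $\tilde Y^{\bar r}$ is uniformly integrable. Together with \eqref{eq:left}, this makes $Z=X/\sqrt V$ tight and $|Z|^r\ind\{X\le1\}$ uniformly integrable. It also gives
\begin{equation}\label{eq:rare}
\Pb(X>1)=o(V^{r/2}).
\end{equation}

\emph{Step 4: the Gaussian limit.} Take $f(x)=V\psi(x/\sqrt V)$ with $\psi\in C_c^\infty(\R)$. Since $\varphi\to1$ and $\bar g(x)\sim-bx$ at zero, $\cD f(X)/(\gamma V)=Z\psi'(Z)+o(1)$ uniformly. Also
\[
R_f(\varphi X,U)=U^2\int_0^1(1-t)\,\psi''\bigl(\varphi Z+tU/\sqrt V\bigr)\,\ud t .
\]
By \eqref{eq:S}, $U^2/(\gamma V)$ and $\xi^2/(\gamma V)$ are uniformly integrable, while $U/\sqrt V$ and $(U-\xi)/\sqrt{\gamma V}$ tend to zero in probability. As $\xi$ is independent of $X$ and $\E\xi^2=2\gamma V$, \eqref{eq:balance} gives $\E[\psi''(Z)-Z\psi'(Z)]\to0$. Every weak limit $\mathfrak m$ of the law of $Z$ thus solves $(\mathfrak m'+z\mathfrak m)'=0$ in the sense of distributions. The solutions are $e^{-z^2/2}(c_1+c_2\int_0^ze^{t^2/2}\ud t)$, and positivity forces $c_2=0$. Hence $Z\Rightarrow N(0,1)$, and by Step~3,
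\begin{equation}\label{eq:core}
\E[|X|^r;X\le1]\sim m_rV^{r/2}.
\end{equation}

\emph{Step 5: a majorant for the excursion cost.} It remains to estimate $A=\E[X^r;X>1]$. Define
\[
\Theta(u)=\frac{|u|^{r+1}\min\{|u|,1\}^2}{\gamma+\delta|u|}.
\]
On $u>0$ the ratio $\Theta(u)/u^r$ is nondecreasing, and $\Theta(\lambda u)\le\lambda^{r+3}\Theta(u)$ for $\lambda\ge1$. In particular $\Theta(u+u')\le C\Theta(u)+C\Theta(u')$. For fixed $L$, dominated convergence gives
\begin{equation}\label{eq:small}
\E\Theta(S\wedge L)\le C\gamma^{-1}(\gamma V)^{\bar r/2}\,\E\bigl[\Lambda^{\bar r}(S\wedge L)^{r+3-\bar r}\bigr]=o(V^{r/2}).
\end{equation}
Likewise $\Theta(a)+\E\Theta(s\eta^+)\le C(a+s)^{r+3}/\gamma=o(V^{r/2})$.

Recall that $d(y)=\delta y+a\mu$, so $d(y)\asymp\gamma+\delta y$ for $y\ge1$. Fubini's theorem gives $\cC_r=\E\int_1^{\xi\vee1}y^r/d(y)\,\ud y$. The inner integral is at least $c\,\Theta(\xi)$ when $\xi>2$. With the last bound in \eqref{eq:S}, this proves
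\begin{equation}\label{eq:Theta}
\E\Theta(S)\le C\,\cC_r+o(V^{r/2}).
\end{equation}

Fix $K\ge2$. Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,K]$ and one on $[2K,\infty)$. Put
\[
\Psi(x)=\int_0^{x^+}\frac{\chi(y)\,y^r}{d(y)}\,\ud y .
\]
Direct differentiation and the monotonicity of $\Theta(y)/y^r$ give
\begin{equation}\label{eq:Psi}
\Psi(x)+|x|\Psi'(x)+x^2|\Psi''(x)|\le C_K\Theta(x)\,\ind\{x>K\}.
\end{equation}
The difference between $\int_1^{\xi\vee1}y^r/d(y)\,\ud y$ and $\Psi(\xi)$ is at most $C\Theta(\xi^+\wedge2K)$. By \eqref{eq:small},
\begin{equation}\label{eq:EPsi}
\E\Psi(\xi)=\cC_r+o(V^{r/2}).
\end{equation}
We also need the following bound, valid for all real $z$ and $u$:
\begin{equation}\label{eq:R}
|R_\Psi(z,u)|\le C_K\bigl(\gamma^{-1}u^2z^r\ind\{z>1\}+\Theta(u)\bigr).
\end{equation}
If $z\le1$, then $R_\Psi=\Psi(z+u)$, which vanishes unless $u\ge1$, and then $z+u\le2u$. If $z>1$ and $|u|\le z/2$, Taylor's formula gives the bound $C_Ku^2\Theta(z)/z^2$, and $\Theta(z)/z^2\le z^r/\gamma$. If $z>1$ and $|u|>z/2$, then $\Psi(z+u)+\Psi(z)\le C_K\Theta(u)$ and $\Psi'(z)|u|\le C_Ku^2\Theta(z)/z^2$. This proves \eqref{eq:R}.

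\emph{Step 6: large positive errors.} The identity \eqref{eq:balance} applies to $\Psi$. Indeed, at fixed parameters $\cD\Psi(x)$ and $\Psi'(x)$ are $O((x^+)^r)$, $\E[U^2\mid X]$ is bounded on $\{X>0\}$, and \eqref{eq:R} makes the remainder integrable.

Consider first the left side. Let $e_K=\sup_{x\ge K}|1+\bar g(x)/\mu|$, so that $e_K\to0$ as $K\to\infty$. Uniformly in $x\ge4K$ and $\varphi x\le y\le x$, $\Psi'(y)=(1+o(1))x^r/d(x)$. Hence, for such $x$,
\[
\cD\Psi(x)=(1+o(1))\,x^r\,\frac{\delta x-a\bar g(x)}{\delta x+a\mu},
\]
and the fraction is within $e_K$ of one. For $x\le4K$, $0\le\cD\Psi(x)\le C_K\ind\{x>1\}$. By \eqref{eq:rare},
\begin{equation}\label{eq:LHS}
|\E\,\cD\Psi(X)-A|\le e_KA+o(A+V^{r/2}).
\end{equation}

For the right side, fix $0<\tau\le1$. By \eqref{eq:S} and \eqref{eq:R},
\[
\E\bigl[|R_\Psi(\varphi X,U)|;|X|>\tau\bigr]\le C_KVA+C_K\,\E[\Omega^{r+3};|X|>\tau]\;\E\Theta(S).
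\]
This is $o(A+\cC_r+V^{r/2})$, by Step~1, \eqref{eq:Theta} and $\Pb(|X|>\tau)\to0$.

On $\{|X|\le\tau\}$ the remainder equals $\Psi(X_1)$, and $|X_1|\le1+CS$. So $\Psi(X_1)$ and $\Psi(\xi)$ both vanish unless $S\ge c$. When $S\ge c$, \eqref{eq:S} gives $|X_1-\xi|\le C\tau S$ and $|X_1|,|\xi|\le CS$. For $0<y\le CS$, \eqref{eq:Psi} gives $\Psi'(y)\le C_Ky^{r-1}\Theta(S)/S^r$. Therefore
\[
|\Psi(X_1)-\Psi(\xi)|\le C_K\,\frac{\Theta(S)}{S^r}\,\bigl|(X_1^+)^r-(\xi^+)^r\bigr|\le C_K\tau^{r\wedge1}\Theta(S).
\]
Now use \eqref{eq:Theta}, \eqref{eq:EPsi} and the independence of $\xi$ and $X$ to obtain
\begin{equation}\label{eq:RHS}
|\E R_\Psi(\varphi X,U)-\cC_r|\le C_K\tau^{r\wedge1}\cC_r+o(A+\cC_r+V^{r/2}).
\end{equation}
Combining \eqref{eq:balance}, \eqref{eq:LHS} and \eqref{eq:RHS},
\[
\limsup\frac{|A-\cC_r|}{A+\cC_r+V^{r/2}}\le e_K+C_K\tau^{r\wedge1}.
\]
Let $\tau\downarrow0$ and then $K\to\infty$. This gives $A=\cC_r+o(\cC_r+V^{r/2})$, and adding \eqref{eq:core} completes the proof. \qed

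\subsection{Proofs of Corollary~\ref{cor:criterion} and Proposition~\ref{prop:gain}}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
With $t=1/h$, the substitution $y=u\sqrt h$ gives $\cC_r=h^{r/2}I(t)$, where
\[
I(t)=\int_{\sqrt t}^\infty\frac{u^r\,\Pb(\xi_\star>u)}{\rho\mu+\beta u/t}\,\ud u .
\]
By Theorem~\ref{thm:mesh}, the stated convergence is equivalent to $I(t)=o(t^{r/4})$. If $\beta=0$, then $I(t)$ tends to zero or is infinite, according as $\E(\xi_\star^+)^{r+1}$ is finite or not.

Let $\beta>0$. Integrating over $[t/2,t]$ shows that $I(t)\ge c\,t^{r+1}\Pb(\xi_\star>t)$, so the tail condition is necessary. For $r<4$ it is sufficient, because
\[
I(t)\le C\int_{\sqrt t}^tu^r\,\Pb(\xi_\star>u)\,\ud u+Ct\int_t^\infty u^{r-1}\Pb(\xi_\star>u)\,\ud u=o(t^{r/4}).
\]
For $r\ge4$, $I(t)$ is finite only if $\E(\xi_\star^+)^r<\infty$. In that case
\[
I(t)\le Ct\int_{\sqrt t}^\infty u^{r-1}\Pb(\xi_\star>u)\,\ud u=o(t),
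\]
which is $o(t^{r/4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Suppose first that $a\to0$ and $a/h\to\infty$. Then $V\sim\Xi a/2+\sigma^2h/(2a)\to0$, and Theorem~\ref{thm:mesh} applies. Since $a\ge h$ eventually and $\eta$ is Gaussian, $\Pb(\xi>y)\sim c_\nu(a/y)^{\nu/2}$ uniformly in $y\ge1$. For $4<\nu<6$, \eqref{eq:beta} therefore gives
\begin{equation}\label{eq:three}
\mathcal R_h(a)\sim\frac{\Xi a}2+\frac{\sigma^2h}{2a}+Ba^2h^{\nu/2-3}.
\end{equation}
For every $\nu>4$ we have $\mathcal R_h(a)\ge(1+o(1))V$, and for $\nu>5$ Corollary~\ref{cor:criterion} gives $\mathcal R_h(\rho\sqrt h)\sim V$. This proves the three formulas for $\mathcal R_h(\rho\sqrt h)$. In particular, the infimum of $\mathcal R_h$ tends to zero.

Next we show that $\mathcal R_h(a_h)\to0$ forces $a_h\to0$ and $a_h/h\to\infty$. We have $a_hG_X=X_1-\varphi X+s\eta\to0$ in probability, while $G_X\to\varepsilon^2-1\ne0$. So $a_h\to0$. Since $g\ge-1$, the stationary series gives
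\[
X_0\ge-\frac{a_h}{\beta h}-s\sum_{j\ge0}\varphi^j\eta_{-j}.
\]
The last term is centred Gaussian with variance tending to $\sigma^2/(2\beta)$. If $a_h/h$ were bounded along a subsequence, $\Pb(X>1)$ would stay away from zero there, which is impossible.

The estimates of the first paragraph thus apply to all asymptotically optimal gains. For $\nu\ge5$ put $a=u\sqrt h$ and divide the risk by $\sqrt h$. The result is asymptotically at least the bracket in (i) or (ii), evaluated at $u$, with asymptotic equality for fixed $u$. For $4<\nu<5$ put $a=u\,h^{(8-\nu)/6}$ and divide by $h^{(\nu-2)/6}$. The last two terms of \eqref{eq:three} become $\sigma^2/(2u)+Bu^2$, and the first is positive and vanishes in the limit for fixed $u$. Each limiting function is strictly convex and diverges at $0$ and at $\infty$. Hence the rescaled gains converge to its minimiser, and the rescaled risks to its minimum. In the last case these are $(\sigma^2/(4B))^{1/3}$ and $\frac34(4B\sigma^4)^{1/3}$.
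\end{proof}

\end{document}
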